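\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\dir}{dir}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\def\eps{\varepsilon}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\bs{\mathbf{s}}
\def\bv{\mathbf{v}}
\def\bd{\mathbf{d}}

\begin{document}

\title[Joint equidistribution on Shimura curves]{Joint equidistribution of Hecke--Maass forms on Shimura curves}
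\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a Hecke--Maass form of level $q$ on a compact Shimura curve. The two degeneracy maps carry the mass of $F$ to a measure on the square of the curve of level one. Nordentoft and Toma conjectured that for newforms these measures equidistribute as $q\to\infty$, and proved this for prime $q$ under GRH. We prove equidistribution unconditionally when $\varphi(q)/q$ is bounded below and the Laplace eigenvalue of $F$ also tends to infinity, however slowly. The result extends to any number of degeneracy maps. For bounded eigenvalue we show only that no mass collects on a fiber or on a modular correspondence.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Equidistribution of mass}
Let $B$ be an indefinite quaternion division algebra over $\Q$. For each $q$ prime to its discriminant, let $Y_q$ be the compact Shimura curve attached to an Eichler order of level $q$, and put $Y=Y_1$. We write $m$ for the uniform probability measure on any of these spaces. The \emph{mass} of an $L^2$-normalized Hecke--Maass form $F$ on $Y_q$ is the probability measure $|F|^2\,dm$ (see \S\ref{sec:background} for definitions).

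Rudnick and Sarnak \cite{RS} conjectured that for fixed $q$ the mass equidistributes as the Laplace eigenvalue $\lambda_F$ grows, and Lindenstrauss \cite{Li06} proved this. Kowalski, Michel and VanderKam \cite{KMV} raised the analogous question for growing level, with the mass pushed forward to level one. On modular curves it was answered for holomorphic newforms in \cite{Ne,NPS}. Logarithmic rates for Maass forms on the modular surface were recently found by Huang, Thorner and Zenz \cite{Hu,Th,Zen}, and an extension to squarefree level is indicated in \cite[Remark 1.5]{Hu}.

\subsection{Joint equidistribution}
The level aspect results above involve a single map to level one. There is, however, a degeneracy map $\pi_d:Y_q\to Y$ for every $d\mid q$, the analogue of $z\mapsto dz$. The image of $(\pi_1,\pi_q)$ is the $q$th Hecke correspondence, which equidistributes in $Y\times Y$ as $q\to\infty$. Nordentoft and Toma \cite[Conjecture A]{NT} predicted that it still does so when weighted by the mass of a newform:
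\begin{equation}\label{eq:joint}
\int_{Y_q}\Phi(\pi_1z,\pi_qz)\,|F(z)|^2\,dm(z)\longrightarrow\int_{Y\times Y}\Phi\,d(m\times m)
\end{equation}
for each continuous $\Phi$. They proved their conjecture for prime $q$ under the generalized Riemann hypothesis \cite[Theorem 1.1]{NT}.

One may study the left side of \eqref{eq:joint} in three regimes:
\begin{enumerate}
\item[(I)] $q$ is fixed and $\lambda_F\to\infty$.
\item[(II)] $q\to\infty$ and $\lambda_F\to\infty$, with no relation between the two.
\item[(III)] $q\to\infty$ and $\lambda_F$ is bounded.
\end{enumerate}
In regime (I) the limit is given by Lindenstrauss's theorem. This yields \eqref{eq:joint} only when $\lambda_F$ exceeds an unspecified function of $q$. The subject of this paper is regime (II). We do not prove \eqref{eq:joint} in regime (III), the level aspect proper, and so we do not remove the Riemann hypothesis from \cite{NT} there.

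\subsection{The role of the diagonal}
Lindenstrauss's proof shows that a limit measure is invariant under the geodesic flow, has positive entropy and is recurrent under the Hecke correspondences, and then that these properties characterize the uniform measure. On a product they do not. The uniform measure on the diagonal has all three, and it has the correct marginals. The same is true of the uniform measure on any fixed Hecke correspondence.

Such measures have to be excluded before passing to the limit. For this one must bound the mass of $F$ on the preimage of a thin neighborhood of the diagonal. That preimage is built from CM points and closed geodesics of discriminant $t^2-4q$, and its complexity grows with $q$.

\subsection{Summary of results}
We will prove
\begin{enumerate}
\item[(A)] joint equidistribution in regime (II), for any number of degeneracy maps and all levels with $\varphi(q)/q$ bounded below (Theorem \ref{thm:main}), and
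\item[(B)] for the same levels and arbitrary eigenvalues, that no mass collects on a fixed modular correspondence (Theorem \ref{thm:scar}).
\end{enumerate}
Statements and examples are in \S\ref{sec:results}, and proofs are in \S\S\ref{sec:nonconc} and \ref{sec:rigidity}.

\subsubsection*{The simplest case}
For two maps and prime level, (A) reads as follows.

\begin{theorem}\label{thm:prime}
Let $\Phi\in C(Y\times Y)$ and $\eps>0$. There exists $T$ such that
\[
\left|\int_{Y_q}\Phi(\pi_1z,\pi_qz)\,|F(z)|^2\,dm(z)-\int_{Y\times Y}\Phi\,d(m\times m)\right|<\eps
\]
for every prime $q>T$ and every Hecke--Maass form $F$ on $Y_q$ with $\lambda_F>T$.
\end{theorem}

\subsubsection*{General method}
All of our arithmetic input comes from one inequality, Lemma \ref{lem:blocked}, which is uniform in the level. It bounds the mass of a set that can be re-entered along at most two directions in each of many Hecke trees. It is a variant of the arguments of Rudnick--Sarnak \cite{RS}, Bourgain--Lindenstrauss \cite{BL} and Silberman--Venkatesh \cite{SV}, and it quickly gives positive entropy and recurrence at a polynomial rate.

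The main new step is its application to neighborhoods of the diagonal (\S\ref{sec:graphs}). A point of such a neighborhood determines an element $\beta\in B^\times$, and a prime $\ell$ is useful when $\beta$ is not scalar modulo $\ell$. No fixed set of primes need be useful. But if $\beta$ is scalar modulo most primes up to $x$, then these congruences separate the Hecke translates of the point, and we may go on to the primes up to $2x$. We stop at the first scale with enough useful primes, and the resulting bounds are summable over the scales.

The dynamical step (\S\ref{sec:rigidity}) is the low entropy method of Lindenstrauss \cite{Li06}, which builds on Ratner's shearing argument \cite{Ra83} and was developed further in \cite{EKL,EL08}. The theorem of \cite{Li06} concerns a flow in a single $\SL_2(\R)$ factor, whereas ours acts in all factors at once. We therefore give the argument in full. Polynomial recurrence keeps it short.

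\subsection{Other approaches}
The conjecture of \cite{NT} is an analogue for eigenfunctions of the mixing conjecture of Michel and Venkatesh \cite{MV} on CM points. Blomer, Brumley and Khayutin \cite{BBK} treat the latter using $L$-functions and GRH. Khayutin \cite{Kh} treats it, under other hypotheses, by using a classification of joinings and then excluding the intermediate ones. Our proof has the same two-step shape, although the tools in both steps are different. Assing and Blomer \cite{AB} have recently used mollifiers to prove simultaneous equidistribution of unweighted Shimura curves in a product of two distinct surfaces. The analytic methods give rates, such as $(\log q)^{-1/4+\eps}$ in \cite{NT}. Ours gives none, but it needs no unproved hypothesis.

\section{Background and notation}\label{sec:background}

\subsection{Summary}
We regard $G=\PSL_2(\R)$ as the identity component of $\PGL_2(\R)$. Put
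\[
a_t=\begin{bmatrix}e^{t/2}&\\&e^{-t/2}\end{bmatrix},\qquad
u(s)=\begin{bmatrix}1&s\\&1\end{bmatrix},\qquad A=\{a_t:t\in\R\}.
\]
Let $K<G$ be the image of $\operatorname{SO}(2)$, and let $P$ be the upper triangular subgroup of $\PGL_2(\R)$. Let $V_\eps\subset G$ be the image of the set of matrices in $\SL_2(\R)$ whose entries differ from those of the identity by less than $\eps$.

Below we define cocompact lattices $\Gamma_q<\Gamma<G$, and set
\[
X_q=\Gamma_q\backslash G,\qquad X=\Gamma\backslash G,\qquad Y_q=X_q/K.
\]
The invariant probability measure on $X_q$ is also denoted by $m$. The group $A$ acts diagonally on $X^r$ from the right. The group $U\cong\R^r$ acts by $u(\bs)=(u(s_1),\dots,u(s_r))$, and this action is free because $\Gamma$ has no nontrivial unipotent elements. The letter $\ell$ always denotes a prime.

\subsection{Heights and directions}\label{sec:heights}
We refer to \cite{Vi} for the arithmetic of quaternion algebras. Let $d_B$ be the discriminant of $B$. Fix a maximal order $R$ and an embedding $B\subset M_2(\R)$, and put $\Lambda=B^\times/\Q^\times\subset\PGL_2(\R)$. Each $\gamma\in\Lambda$ has a representative $\tilde\gamma\in R$ divisible by no integer greater than one, unique up to sign. We define the \emph{height} and \emph{discriminant} of $\gamma$ by
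\[
N(\gamma)=|\det\tilde\gamma|,\qquad \disc(\gamma)=\tr(\tilde\gamma)^2-4\det\tilde\gamma.
\]
Let $\Gamma$ be the group of elements of $\Lambda\cap G$ of height one.

We have $N(\gamma^{-1})=N(\gamma)$. Also $N(\gamma\gamma')$ divides $N(\gamma)N(\gamma')$, with equality when the two heights are coprime. A compact subset of $\PGL_2(\R)$ contains only finitely many elements of bounded height. Since $B$ has no nonzero nilpotent elements,
\begin{equation}\label{eq:disc}
\disc(\gamma)\text{ is a nonzero integer for }\gamma\ne1.
\end{equation}
If $\gamma$ is conjugate to the image of $w\in\SL_2(\R)$, then
\begin{equation}\label{eq:disc2}
\disc(\gamma)=N(\gamma)\,(\tr(w)^2-4).
\end{equation}

For $\ell\nmid d_B$, fix an isomorphism $R/\ell R\cong M_2(\F_\ell)$. The elements of $\Lambda$ of height prime to $\ell$ form a group, which maps to $\PGL_2(\F_\ell)$ and so acts on the lines in $\F_\ell^2$. We call the elements of the kernel \emph{scalar modulo $\ell$}. Their discriminants are divisible by $\ell$. Every other element of this group fixes at most two lines.

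If $\ell\mid N(\gamma)$, then $\tilde\gamma$ has rank one modulo $\ell$. We call its kernel the \emph{direction} $\dir_\ell(\gamma)$. For $\eta,\eta'$ of height prime to $\ell$,
\begin{equation}\label{eq:dir1}
\dir_\ell(\eta'\gamma\eta)=\eta^{-1}\dir_\ell(\gamma).
\end{equation}
If $\ell$ divides both $N(\delta)$ and $N(\gamma)$, then
\begin{equation}\label{eq:dir2}
\dir_\ell(\delta)\neq\dir_\ell(\gamma)\quad\Longrightarrow\quad\dir_\ell(\delta\gamma^{-1})=\dir_\ell(\gamma^{-1}).
\end{equation}
Indeed, $\gamma^{-1}$ is represented by the adjugate of $\tilde\gamma$. The image of the adjugate modulo $\ell$ is $\dir_\ell(\gamma)$, and $\tilde\delta$ is injective on that line.

\subsection{Hecke--Maass forms on Shimura curves}\label{sec:hecke}

\subsubsection*{Degeneracy maps}
Let $q$ be prime to $d_B$, and choose $\alpha\in\Lambda\cap G$ of height $q$. Then $R_q=R\cap\alpha^{-1}R\alpha$ is an Eichler order of level $q$. Let $\Gamma_q<G$ be the image of its group of norm one units. For $d\mid q$, the left ideal $R\tilde\alpha+Rd$ has a generator of norm $d$, whose image in $\Lambda\cap G$ we call $\alpha_d$. One checks locally that
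\begin{equation}\label{eq:alpha}
\alpha_dR_q\alpha_d^{-1}\subset R,\qquad N(\alpha_d)=d,\qquad N(\alpha_e\alpha_d^{-1})=\frac{de}{(d,e)^2}.
\end{equation}
The degeneracy map $\pi_d$ is induced by $\Gamma_qg\mapsto\Gamma\alpha_dg$.

\subsubsection*{Hecke operators}
Call a positive integer $n$ \emph{good} if it is prime to $qd_B$. For good $n$, let $\Lambda_q(n)$ be the set of $\gamma\in\Lambda\cap G$ of height $n$ with $\tilde\gamma\in R_q$. For such $\gamma$ and any $d\mid q$, the element $\alpha_d\gamma\alpha_d^{-1}$ again has height $n$. The union of the sets $\Lambda_q(n)$ is a group, and $\Lambda_q(1)=\Gamma_q$. For good $\ell$, the Hecke operator on functions on $X_q$ is
\[
T_\ell\Psi(g)=\sum_{\delta\in\Gamma_q\backslash\Lambda_q(\ell)}\Psi(\delta g).
\]
By strong approximation, the cosets in $\Gamma_q\backslash\Lambda_q(\ell^k)$ correspond to the vertices at distance $k$ from the origin in the $(\ell+1)$-regular tree, and the direction records the first step. Thus each line in $\F_\ell^2$ is the direction of one coset $\Gamma_q\delta_0$ of height $\ell$ and of $\ell$ cosets $\Gamma_q\delta_1,\dots,\Gamma_q\delta_\ell$ of height $\ell^2$, and
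\begin{equation}\label{eq:tree}
T_\ell\Psi(\delta_0g)=\Psi(g)+\sum_{i=1}^\ell\Psi(\delta_ig).
\end{equation}

\begin{definition}
A \emph{Hecke--Maass form} on $Y_q$ is a nonconstant function $F$ with $\int|F|^2\,dm=1$ that is an eigenfunction of the Laplacian and of $T_\ell$ for every good $\ell$. We denote the eigenvalues by $\lambda_F>0$ and $\lambda_F(\ell)$.
\end{definition}

We do not require $F$ to be a newform. The Jacquet--Langlands correspondence \cite{JL} and the Gelbart--Jacquet bound \cite{GJ} give
\begin{equation}\label{eq:GJ}
|\lambda_F(\ell)|\le2\ell^{3/4}.
\end{equation}

\subsection{Results from ergodic theory}\label{sec:ergodic}

\subsubsection*{Leafwise measures}
Let $Z$ be $X^r$ or a finite homogeneous cover of it, and let $\mu$ be an $A$-invariant probability measure on $Z$. Write $\mathcal B_L$ for the open ball of radius $L$ about $0$ in $\R^r$. There are a conull set $Z_0$ and a Borel family of Radon measures $\mu_z$ on $\R^r$, for $z\in Z_0$, with the following properties (see \cite[\S3]{Li06}, \cite[\S6]{EL10}, and \cite[Appendix]{Li06} for the last).
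\begin{enumerate}
\item[(L1)] In any flow box for $U$, the conditional measure of $\mu$ on the plaque through almost every $z$ is proportional to the restriction of $\mu_z$, in the coordinate $\bs\mapsto zu(\bs)$. This determines $\mu_z$ up to a scalar for almost every $z$.
\item[(L2)] We have $0\in\supp\mu_z$. If $z$ and $zu(\bs)$ lie in $Z_0$, then $\mu_{zu(\bs)}$ is proportional to the translate of $\mu_z$ by $-\bs$.
\item[(L3)] For each $t$ and almost every $z$, the measure $\mu_{za_t}$ is proportional to the image of $\mu_z$ under $\bs\mapsto e^{-t}\bs$.
\item[(L4)] For each Borel set $E\subset Z$ and each $\rho>0$, the set of $z$ such that $\mu_z\{\bs\in\mathcal B_L:zu(\bs)\in E\}>\rho\,\mu_z(\mathcal B_L)$ for some $L>0$ has measure $O_r(\mu(E)/\rho)$.
\end{enumerate}
We normalize by $\int\chi\,d\mu_z=1$, for a fixed nonnegative $\chi\in C_c(\R^r)$ with $\chi(0)>0$. After shrinking $Z_0$, we may assume that $Z_0a_1=Z_0$ and that (L3) holds on all of $Z_0$ for integral $t$.

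\subsubsection*{Entropy}
Let $f$ be a $C^2$ diffeomorphism of a compact manifold preserving a probability measure $\nu$, not necessarily ergodic. By Ledrappier--Young \cite[Theorem B]{LY}, the measurable unions of stable manifolds form the Pinsker $\sigma$-algebra, modulo null sets. By Brin--Katok \cite{BK}, if $\nu$ has no atoms, then its entropy is
\[
\int\lim_{\eps\to0}\liminf_{n\to\infty}-\frac1n\log\nu\{y:d(f^kx,f^ky)<\eps\text{ for }0\le k\le n\}\,d\nu(x).
\]
We apply these results to the action of $a_1$ on $X^r$, whose stable manifolds are the $U$-orbits.

\subsubsection*{Unipotent flows}
The only probability measure on $X$ invariant under the flow $u(s)$ is $m$ \cite{Fu}. By Ratner's theorem \cite{Ra91}, a probability measure on $X^r$ that is invariant and ergodic under a one-parameter unipotent group is the $H$-invariant measure on a closed orbit of a closed connected subgroup $H<G^r$ containing that group.

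\section{Main results}\label{sec:results}

\subsection{Statements}
\begin{definition}\label{def:adm}
Fix $r\ge1$. Consider a sequence of triples $(q,\bd,F)$, where $q$ is prime to $d_B$, $\bd=(d_1,\dots,d_r)$ is a tuple of divisors of $q$, and $F$ is a Hecke--Maass form on $Y_q$. We call the sequence \emph{admissible} if
\begin{enumerate}
\item $\varphi(q)/q$ is bounded away from zero, and
\item $d_id_k/(d_i,d_k)^2\to\infty$ whenever $i\ne k$.
\end{enumerate}
We write $\mu_{F,\bd}$ for the image of $|F|^2\,dm$ under $(\pi_{d_1},\dots,\pi_{d_r}):Y_q\to Y^r$.
\end{definition}

\begin{theorem}\label{thm:main}
Along any admissible sequence with $\lambda_F\to\infty$, the measures $\mu_{F,\bd}$ converge weakly to the uniform probability measure on $Y^r$.
\end{theorem}
\begin{proof}
Combine Lemma \ref{lem:lift} and Theorem \ref{thm:rigid}.
\end{proof}

Theorem \ref{thm:prime} follows by taking $\bd=(1,q)$ along a hypothetical sequence of counterexamples.

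By a \emph{modular correspondence} we mean the image in $Y\times Y$ of a map $z\mapsto(z,\theta z)$ with $\theta\in\Lambda\cap G$. The diagonal is an example.

\begin{theorem}\label{thm:scar}
Let $r=2$, and make no assumption on $\lambda_F$. Along any admissible sequence, every weak limit point of $\mu_{F,\bd}$ has marginals without atoms and gives measure zero to every modular correspondence.
\end{theorem}
\begin{proof}
See \S\ref{sec:graphs}.
\end{proof}

\subsection{Examples}
\begin{example}
Let $q$ be a product of $k$ distinct primes, all tending to infinity, and suppose that $\lambda_F\to\infty$. Then the $2^k$ degeneracy maps become independent and uniformly distributed under the mass of $F$.
\end{example}

\begin{example}
Let $F$ be a newform of prime level $q$, with $q,\lambda_F\to\infty$. The Atkin--Lehner involution $w_q$ satisfies $\pi_1\circ w_q=\pi_q$ and $F\circ w_q=\pm F$. Fix $\phi\in C(Y)$ of mean zero and $L^2$-norm one, and put $F'=(\phi\circ\pi_1)F$. By Theorem \ref{thm:prime}, we have $\|F'\|_2\to1$ and
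\[
\langle F'\circ w_q,F'\rangle=\pm\int_{Y_q}\overline{\phi(\pi_1z)}\,\phi(\pi_qz)\,|F(z)|^2\,dm(z)\to0.
\]
Thus, although $F$ lies in one eigenspace of $w_q$, the norm of $F'$ is asymptotically divided equally between the two.
\end{example}

\subsection{Remarks on assumptions}
Condition (2) of Definition \ref{def:adm} is necessary: if $d_id_k/(d_i,d_k)^2$ is constant, then the corresponding pair of coordinates lies on a fixed modular correspondence. Condition (1) serves only to supply good primes through \eqref{eq:supply}. It holds whenever $q$ has a bounded number of prime factors. We use that $B$ is a division algebra through the compactness of $X$ and through \eqref{eq:disc}, and we do not treat modular curves.

\section{Non-concentration}\label{sec:nonconc}

\subsection{Overview}
Fix an admissible sequence. For each of its terms put $\sigma_i=\alpha_{d_i}$, and define
\[
\iota:X_q\to X^r,\qquad\iota(\Gamma_qg)=(\Gamma\sigma_1g,\dots,\Gamma\sigma_rg).
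\]
Suppose that for each term we are given a continuous function $\Psi$ on $X_q$ with
\begin{equation}\label{eq:Psi}
\int|\Psi|^2\,dm=1,\qquad T_\ell\Psi=\lambda_F(\ell)\Psi\quad\text{for all good }\ell.
\end{equation}
We call any weak limit point of the measures $\iota_*(|\Psi|^2\,dm)$ a \emph{Hecke limit}. It is a probability measure on $X^r$, and its projection to any nonempty set of coordinates is again a Hecke limit. Theorem \ref{thm:main} follows from the next two statements.

\begin{lemma}\label{lem:lift}
If $\lambda_F\to\infty$, then every weak limit point of $\mu_{F,\bd}$ is the projection to $Y^r$ of an $A$-invariant Hecke limit.
\end{lemma}
\begin{proof}
See Appendix \ref{sec:lift}.
\end{proof}

\begin{theorem}\label{thm:rigid}
Every $A$-invariant Hecke limit equals $m^{\otimes r}$.
\end{theorem}
\begin{proof}
See \S\ref{sec:conclusion}.
\end{proof}

In this section we establish three properties of Hecke limits. None of them requires the eigenvalue to grow.

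Define the \emph{weight} of a set of primes to be the sum of $\ell^{-1/2}$ over the set. Along our sequence, $\sum_{\ell\mid qd_B}1/\ell$ is bounded. By Mertens' theorem there are $\kappa\in(0,1/2)$ and $x_0$, independent of $q$, such that for $x\ge x_0$ the sum of $1/\ell$ over the good primes in $(x^{2\kappa},x]$ is at least one. Hence
\begin{equation}\label{eq:supply}
\text{the good primes }\ell\le x\text{ have weight at least }x^\kappa\qquad(x\ge x_0).
\end{equation}

\subsection{Blocked directions}
Let $E\subset X_q$ be a Borel set, let $x\ge2$, and let $g\in G$ lie over $E$. A \emph{return} at $g$ is an element $\gamma\in\Lambda_q(n)$, with $n$ good and $1<n\le x^4$, such that $\gamma g$ also lies over $E$. A line in $\F_\ell^2$ is \emph{blocked} at $g$ if it equals $\dir_\ell(\gamma)$ for some return $\gamma$ at $g$ of height divisible by $\ell$.

\begin{lemma}\label{lem:blocked}
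Let $W>0$. Suppose that for every $g$ over $E$, the good primes $\ell\le x$ for which at most two lines are blocked at $g$ have weight at least $W$. Then
\[
\int_E|\Psi|^2\,dm\le\frac{10}{W}.
\]
\end{lemma}
\begin{proof}
Choose a Borel set $\tilde E\subset G$ that maps bijectively onto $E$. For $g\in\tilde E$, we \emph{select} the cosets $\Gamma_q\delta$ in $\Lambda_q(\ell)\cup\Lambda_q(\ell^2)$ whose direction is not blocked at $g$, where $\ell$ runs over the primes in the statement.

Fix one such prime, and let $k\ge\ell-1$ be the number of unblocked lines. Summing \eqref{eq:tree} over these lines gives
\[
k\Psi(g)=\lambda_F(\ell)\sum_{N(\delta)=\ell}\Psi(\delta g)-\sum_{N(\delta)=\ell^2}\Psi(\delta g),
\]
where the sums run over the selected cosets and have $k$ and $k\ell$ terms. By Cauchy--Schwarz and \eqref{eq:GJ},
\[
|\Psi(g)|^2\le\frac{|\lambda_F(\ell)|^2+\ell}{\ell-1}\sum_{N(\delta)\in\{\ell,\ell^2\}}|\Psi(\delta g)|^2\le10\,\ell^{1/2}\sum_{N(\delta)\in\{\ell,\ell^2\}}|\Psi(\delta g)|^2.
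\]
Dividing by $\ell^{1/2}$ and summing over $\ell$, we obtain
\begin{equation}\label{eq:pointwise}
W|\Psi(g)|^2\le10\sum_{\Gamma_q\delta\text{ selected at }g}|\Psi(\delta g)|^2.
\end{equation}

We claim that the map $(g,\Gamma_q\delta)\mapsto\Gamma_q\delta g$ is injective on selected pairs. Suppose that two pairs have the same image, and choose representatives with $\delta g=\delta'g'$. Let $\ell,\ell'$ be the corresponding primes, and put $\gamma=\delta'^{-1}\delta$, so that $g'=\gamma g$ and $N(\gamma)\le x^4$.

If $\ell\ne\ell'$, then $\gamma$ is a return at $g$, and $\dir_\ell(\gamma)=\dir_\ell(\delta)$ by \eqref{eq:dir1}. This contradicts the selection of $\delta$. Suppose that $\ell=\ell'$ and $N(\gamma)>1$. Then $\gamma$ is a return at $g$ of height a power of $\ell$, so $\dir_\ell(\delta)\ne\dir_\ell(\gamma)$. By \eqref{eq:dir2}, we have $\dir_\ell(\delta')=\dir_\ell(\gamma^{-1})$. Since $\gamma^{-1}$ is a return at $g'$, this contradicts the selection of $\delta'$. Hence $\gamma\in\Gamma_q$. It follows that $g=g'$ and $\delta=\delta'$, as claimed.

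Left translations preserve Haar measure. By the claim, the integral over $\tilde E$ of the sum in \eqref{eq:pointwise} is therefore at most $\int_{X_q}|\Psi|^2\,dm=1$.
\end{proof}

\subsection{Tubes and close returns}
\begin{proposition}\label{prop:tube}
Let $\nu$ be the projection of a Hecke limit to one coordinate, and let $S$ be a compact subset of $A$ or of $K$. For all sufficiently small $\eps$ and all $h\in G$,
\[
\nu(\Gamma hSV_\eps)\le10\,\eps^{\kappa/5}.
\]
\end{proposition}
\begin{proof}
We may take $h$ in a fixed compact set. Let $E\subset X_q$ be the preimage of the open set $\Gamma hSV_\eps$ under the relevant coordinate $\Gamma_qg\mapsto\Gamma\sigma_ig$ of $\iota$, and put $x=\eps^{-1/5}$. Fix $g$ over $E$, and write $\sigma_ig=\eta hb$ with $\eta\in\Gamma$ and $b\in SV_\eps$. For a return $\gamma$ at $g$, write likewise $\sigma_i\gamma g=\eta'hb'$. Then
\[
\theta:=\eta'^{-1}\sigma_i\gamma\sigma_i^{-1}\eta=hb'b^{-1}h^{-1}
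\]
has height $N(\gamma)\le x^4$. Since $A$ and $K$ are abelian, any two elements $\theta,\theta'$ obtained in this way satisfy $\tilde\theta\tilde\theta'-\tilde\theta'\tilde\theta=O(x^4\eps)$. The left side lies in the lattice $R$, so it vanishes for small $\eps$.

Commuting matrices of rank one in $M_2(\F_\ell)$ have at most two kernels between them, because each kernel is an eigenline of the first matrix. By \eqref{eq:dir1}, we have $\dir_\ell(\gamma)=\sigma_i^{-1}\eta\dir_\ell(\theta)$, so at most two lines are blocked at $g$ for every good $\ell$. Lemma \ref{lem:blocked} and \eqref{eq:supply} give $\int_E|\Psi|^2\,dm\le10x^{-\kappa}$. Upper bounds for open sets pass to weak limits.
\end{proof}

\begin{corollary}\label{cor:entropy}
With $\nu$ as above, every $A$-invariant probability measure $\nu'$ on $X$ that is bounded by a multiple of $\nu$ has positive entropy for $a_1$.
\end{corollary}
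\begin{proof}
The points whose orbits stay within a small fixed distance of that of $z$ at the times $0,\dots,2n$ are carried by $a_n$ into a tube $za_nSV_{O(e^{-n})}$, with $S\subset A$ compact and fixed. They thus have $\nu'$-measure $O(e^{-\kappa n/5})$. In particular $\nu'$ has no atoms, and the Brin--Katok formula gives entropy at least $\kappa/10$.
\end{proof}

Call two points of $X^r$ \emph{$n$-related} if they have the form $(\Gamma g_i)_i$ and $(\Gamma\theta_ig_i)_i$, where each $\theta_i\in\Lambda\cap G$ has height $n$.

\begin{proposition}\label{prop:return}
Let $\mu$ be a Hecke limit and $x\ge x_0$. Every compact set $E\subset X^r$ with $\mu(E)>10x^{-\kappa}$ contains a pair of $n$-related points with $1<n\le x^4$.
\end{proposition}
\begin{proof}
The set of all such pairs in $X^r\times X^r$ is compact. So if $E$ contains none, then neither does some open neighborhood $E'$ of $E$. For $\gamma\in\Lambda_q(n)$, the points $\iota(\Gamma_qg)$ and $\iota(\Gamma_q\gamma g)$ are $n$-related by the elements $\sigma_i\gamma\sigma_i^{-1}$. Hence $\iota^{-1}(E')$ has no returns. Lemma \ref{lem:blocked} and \eqref{eq:supply} then give $\mu(E')\le10x^{-\kappa}$.
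\end{proof}

\subsection{Graphs}\label{sec:graphs}
We now use condition (2) of Definition \ref{def:adm}. Let $S$ be one of the groups $P$ and $K$, and define
\begin{align*}
\mathcal G_S&=\{(\Gamma h,\Gamma\theta hb):h\in G,\ \theta\in\Lambda,\ b\in S,\ \theta b\in G\}\subset X^2,\\
\mathcal E_S&=\{\Gamma h:h^{-1}\xi h\in S\text{ for some }\xi\in\Lambda,\ \xi\ne1\}\subset X.
\end{align*}
A nontrivial $\xi$ has at most two fixed points on the boundary of the upper half-plane. Hence $\mathcal E_P$ is a countable union of orbits of $P\cap G$, and $m(\mathcal E_P)=0$. Similarly, $\mathcal E_K$ is a countable union of $K$-orbits.

\begin{proposition}\label{prop:graph}
Let $\mu$ be a Hecke limit on $X^2$ whose first marginal gives measure zero to $\mathcal E_S$. Then $\mu(\mathcal G_S)=0$.
\end{proposition}
\begin{proof}
Fix $\theta_0\in\Lambda$ and a compact set $\Omega\subset S$ with $\theta_0\Omega\subset G$, and put $M=N(\theta_0)$. It suffices to show that the open set
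\[
\mathcal G_\eps=\{(\Gamma h,\Gamma\theta_0hb):h\in G,\ b\in\Omega V_\eps\}
\]
has measure tending to zero with $\eps$. We assume $\eps\le1$. Implied constants may depend on $M$ and $\Omega$, but not on $q$. Put $\sigma=\sigma_2\sigma_1^{-1}$. By \eqref{eq:alpha} and admissibility, we may assume that $N(\sigma)>M$.

\emph{Markers.}
If $g$ lies over $\iota^{-1}(\mathcal G_\eps)$, then
\[
\sigma_2g=\theta\sigma_1gb\qquad\text{for some }\theta\in\Gamma\theta_0\Gamma,\ b\in\Omega V_\eps.
\]
We call $\beta=\theta^{-1}\sigma$ a \emph{marker} of $g$. We have $\beta\ne1$, since $N(\theta)=M<N(\sigma)$. Replacing $g$ by another element of $\Gamma_qg$ conjugates its markers by an element of $\Gamma$.

Let $\mathcal P_k$ be the set of good primes $\ell\le2^k$ not dividing $M$, and let $W_k$ be its weight. The height of a marker is prime to all of these primes. By \eqref{eq:supply}, we have $W_k\ge2^{\kappa k-1}$ for all large $k$, uniformly in $q$. Fix a large integer $k_0$. The \emph{depth} of a marker $\beta$ is the least $k\ge k_0$ such that the primes in $\mathcal P_k$ modulo which $\beta$ is not scalar have weight at least $W_k/3$. The depth is finite, since by \eqref{eq:disc} a marker is scalar modulo only finitely many primes.

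\emph{Comparison of two markers.}
Let $\gamma\in\Lambda_q(n)$, with $n$ good and $n\le2^{4k}$. Suppose that $g$ and $\gamma g$ have markers $\beta$ and $\beta'$, both of depth $k$, arising from $(\theta,b)$ and $(\theta',b')$. Put $h=\sigma_1g$ and $\gamma_i=\sigma_i\gamma\sigma_i^{-1}$. Computing $\sigma_2\gamma g$ in two ways gives $\gamma_2\theta hb=\theta'\gamma_1hb'$. Using also $\gamma_2=\sigma\gamma_1\sigma^{-1}$, we find three expressions for one element of $\Lambda$:
\begin{equation}\label{eq:xi}
\xi:=\theta^{-1}\gamma_2^{-1}\theta'\gamma_1=h\,bb'^{-1}h^{-1}=\beta\,\gamma_1^{-1}\beta'^{-1}\gamma_1.
\end{equation}
The first shows that $N(\xi)\le M^22^{8k}$, a bound in which $q$ does not appear. The second, together with \eqref{eq:disc2}, shows that $\disc(\xi)=O(2^{8k})$. We next arrange that $\xi=1$.

Suppose first that $k>k_0$. By the minimality of the depth, the primes in $\mathcal P_{k-1}$ modulo which both $\beta$ and $\beta'$ are scalar have weight greater than $W_{k-1}/3$. So there are more than $W_{k-1}/3$ of them. At most $4k$ of them divide $n$. Modulo each of the others, $\xi$ is scalar by the third expression in \eqref{eq:xi}, so these primes divide $\disc(\xi)$. But a nonzero integer of size $O(2^{8k})$ has only $O(k)$ prime factors. If $k_0$ is large enough, it follows that $\disc(\xi)=0$, and so $\xi=1$.

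Suppose now that $k=k_0$. Consider the set of $\Gamma h\in X$ such that $h^{-1}\xi h\in\Omega\Omega^{-1}$ for some $\xi\ne1$ of height at most $M^22^{8k_0}$. It is a compact subset of $\mathcal E_S$. It therefore has an open neighborhood $\mathcal U$ with $\mu(\overline{\mathcal U}\times X)<1/k_0$. By compactness, for all small $\eps$ the corresponding set with $\Omega V_\eps$ in place of $\Omega$ lies in $\mathcal U$. For such $\eps$, we again have $\xi=1$, provided that $\Gamma\sigma_1g\notin\mathcal U$.

\emph{Summation over the depth.}
For $k>k_0$, let $E_k\subset X_q$ be the set of points having a marker of depth $k$. Let $E_{k_0}$ be the set of points $\Gamma_qg$ that have a marker of depth $k_0$ and satisfy $\Gamma\sigma_1g\notin\mathcal U$. We apply Lemma \ref{lem:blocked} to $E_k$ with $x=2^k$.

Let $g$ lie over $E_k$, and fix a marker $\beta$ of $g$ of depth $k$. If $\gamma$ is a return at $g$, then $\gamma g$ has a marker $\beta'$ of depth $k$, and we have shown that $\gamma_1\beta=\beta'\gamma_1$. By \eqref{eq:dir1}, for each $\ell\in\mathcal P_k$ dividing $N(\gamma)$, the line $\dir_\ell(\gamma_1)=\sigma_1\dir_\ell(\gamma)$ is fixed by $\beta$. Hence at most two lines are blocked for every $\ell\in\mathcal P_k$ modulo which $\beta$ is not scalar. These primes have weight at least $W_k/3$, so
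\[
\int_{E_k}|\Psi|^2\,dm\le30/W_k\le60\cdot2^{-\kappa k}.
\]
The sets $E_k$ and $\iota^{-1}(\overline{\mathcal U}\times X)$ cover $\iota^{-1}(\mathcal G_\eps)$. Since $\mathcal G_\eps$ is open and $\overline{\mathcal U}\times X$ is closed, we obtain in the limit
\[
\mu(\mathcal G_\eps)\le\frac1{k_0}+60\sum_{k\ge k_0}2^{-\kappa k}
\]
for all $\eps$ that are small in terms of $k_0$. Now let $k_0\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:scar}]
Take $\Psi=F$. The given limit point is the projection of a Hecke limit $\mu$. By Proposition \ref{prop:tube}, the marginals of $\mu$ give measure zero to every $K$-orbit, and hence to $\mathcal E_K$. By Proposition \ref{prop:graph}, we have $\mu(\mathcal G_K)=0$. The set $\mathcal G_K$ is the preimage of the union of the modular correspondences.
\end{proof}

\section{Measure rigidity}\label{sec:rigidity}
In this section $\mu$ is an $A$-invariant Hecke limit on $Z=X^r$, with leafwise measures $\mu_z$ as in \S\ref{sec:ergodic}. We use several times the following consequence of Poincar\'e recurrence: a finite measurable function $f$ with $f(za_1)=cf(z)$ almost everywhere, for a positive constant $c\ne1$, vanishes almost everywhere.

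\subsection{Properties of the leafwise measures}
We first recall Hopf's argument. Let $\nu$ and $f\nu$ be finite $A$-invariant measures. Then $f$ is almost everywhere a limit of forward ergodic averages of continuous functions, and such averages are constant on $U$-orbits. So by (L1), the measures $\nu$ and $f\nu$ have the same leafwise measure at $f\nu$-almost every point.

\begin{lemma}\label{lem:same}
After shrinking $Z_0$, we have $\mu_z=\mu_{z'}$ whenever $z,z'\in Z_0$ are $n$-related for some $n$.
\end{lemma}
\begin{proof}
Fix $\theta_1,\dots,\theta_r\in\Lambda\cap G$, and put $Z'=\prod_i(\Gamma\cap\theta_i^{-1}\Gamma\theta_i)\backslash G$. There are finite $G^r$-equivariant coverings $p_1,p_2:Z'\to Z$, which send the class of $(g_i)$ to $(\Gamma g_i)$ and to $(\Gamma\theta_ig_i)$. Let $\nu_k$ be the lift of $\mu$ along $p_k$, normalized to have mass one, and put $\nu=(\nu_1+\nu_2)/2$. These measures are $A$-invariant.

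By (L1), the leafwise measure of $\nu_k$ at almost every $w$ is $\mu_{p_k(w)}$. By Hopf's argument it is also $\nu_w$. Thus $\mu_{p_k(w)}=\nu_w$ outside a $\nu_k$-null set, whose image under $p_k$ is $\mu$-null. We remove these two images from $Z_0$ for each of the countably many tuples $(\theta_i)$, together with their translates by the powers of $a_1$.
\end{proof}

Let $\mathcal Q$ be the compact set of real polynomials $c_1s+c_2s^2$ satisfying $e^{-2}\le\max(|c_1|,|c_2|)\le1$. For $\rho>0$, let $Z_\rho$ be the set of $z\in Z_0$ such that
\[
\int_{\mathcal B_1}|Q(s_i)|\,d\mu_z(\bs)\ge3\rho\,\mu_z(\mathcal B_1)\qquad\text{for all }Q\in\mathcal Q\text{ and }1\le i\le r.
\]
Since $|Q|\le2$ on $[-1,1]$, every $z\in Z_\rho$ satisfies
\begin{equation}\label{eq:spread}
\mu_z\{\bs\in\mathcal B_1:|Q(s_i)|\ge\rho\}\ge\rho\,\mu_z(\mathcal B_1).
\end{equation}

\begin{lemma}\label{lem:spread}
We have $\mu(Z_\rho)\to1$ as $\rho\to0$.
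\end{lemma}
\begin{proof}
Fix $i$, and let $E$ be the set of $z\in Z_0$ for which $\mu_z$ is supported on the hyperplane $s_i=0$. By (L3), it is $A$-invariant modulo null sets. Suppose that $\mu(E)>0$, and let $\mu'$ be the normalized restriction of $\mu$ to $E$. If $z$ and $zu(\bs)$ both lie in $E$, then $\bs\in\supp\mu_z$ by (L2), so these points have the same $i$th coordinate. Hence every Borel set pulled back from the $i$th factor agrees, modulo $\mu'$-null sets, with a union of $U$-orbits. By the theorem of Ledrappier and Young, the $i$th marginal of $\mu'$ has entropy zero. This contradicts Corollary \ref{cor:entropy}. Thus $\mu(E)=0$.

The function $f(z)=\inf\{|\bs|:\bs\in\supp\mu_z,\ s_i\ne0\}$ is therefore finite almost everywhere. It satisfies $f(za_1)=e^{-1}f(z)$, so it vanishes almost everywhere. For almost every $z$, the coordinate $s_i$ thus takes infinitely many values on $\mathcal B_1\cap\supp\mu_z$. Then $\int_{\mathcal B_1}|Q(s_i)|\,d\mu_z$ is a positive continuous function of $Q\in\mathcal Q$, and so it has a positive minimum.
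\end{proof}

\subsection{Shearing}
For $z\in Z_0$, let $H_z$ be the group of $\bv\in\R^r$ such that the translate of $\mu_z$ by $\bv$ is proportional to $\mu_z$. It is a closed subgroup of $\R^r$.

\begin{proposition}\label{prop:shear}
We have $H_z\ne0$ for almost every $z$.
\end{proposition}
\begin{proof}
The set $Z_*=\{z\in Z_0:H_z=0\}$ is $A$-invariant modulo null sets. Suppose that it has positive measure. The normalized restriction $\mu_*$ of $\mu$ to $Z_*$ has the same leafwise measures as $\mu$. Put $C=16r/\kappa$ and $\eta=1/(10C)$.

\emph{Choice of sets.}
By Lemma \ref{lem:spread}, we may fix $\rho$ with $\mu_*(Z_\rho)>1-\eta/8$. By Lusin's theorem, choose a compact set $\mathcal K\subset Z_*$ on which $z\mapsto\mu_z$ is continuous in the vague topology. Let $\mathcal K_1$ be the set of $z\in Z_0$ with
\begin{equation}\label{eq:K1}
\mu_z\{\bs\in\mathcal B_L:zu(\bs)\notin\mathcal K\}\le\tfrac\rho3\,\mu_z(\mathcal B_L)\qquad\text{for all }L>0.
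\end{equation}
By (L4), we may take $\mathcal K$ so large that $\mu_*(\mathcal K_1)>1-\eta/8$. By the maximal ergodic theorem, there is a compact set $\mathcal K_2\subset Z_0$ with $\mu_*(\mathcal K_2)\ge1/2$ such that
\begin{equation}\label{eq:K2}
\#\{t\in\{1,\dots,J\}:za_t\notin Z_\rho\cap\mathcal K_1\}\le\eta J\qquad(z\in\mathcal K_2,\ J\ge1).
\end{equation}

\emph{Choice of a close pair.}
Let $\eps$ be small. Cover $\mathcal K_2$ by $O(\eps^{-3r})$ compact subsets, in each of which any two points differ by an element of $V_\eps^r$. One of them has $\mu$-measure $\gg\eps^{3r}$. Proposition \ref{prop:return}, with $x=\eps^{-4r/\kappa}$, gives $n$-related points $z,z'\in\mathcal K_2$ with $1<n\le\eps^{-C}$ and
\[
z'=z\cdot(w_1,\dots,w_r),\qquad w_i=\begin{bmatrix}p_i&b_i\\c_i&p_i'\end{bmatrix}\in V_\eps.
\]
Put $e_i=p_i-p_i'$. Each $w_i$ is conjugate to an element of $\Lambda$ of height $n$. By \eqref{eq:disc} and \eqref{eq:disc2},
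\begin{equation}\label{eq:dioph}
|e_i^2+4b_ic_i|=|\tr(w_i)^2-4|\ge\eps^C.
\end{equation}

\emph{Choice of a time.}
Put $T=\lfloor\frac12\log(1/\eps)\rfloor$. For integers $0\le t\le T$, the points $za_t$ and $z'a_t$ differ by the matrices $a_{-t}w_ia_t$, whose off-diagonal entries are $e^{-t}b_i$ and $e^tc_i$. Define
\[
\Delta(t)=\max_i\max\bigl(|e_i|,|e^tc_i|^{1/2}\bigr),\qquad k(t)=\lfloor-\log\Delta(t)\rfloor.
\]
Then $\Delta(t)\le\eps^{1/4}$, while \eqref{eq:dioph} gives $\Delta(t)^2\ge\Delta(0)^2\ge\eps^C/2$. Hence $1\le t+k(t)\le2CT$ for small $\eps$. Since $\Delta(t+1)\le e^{1/2}\Delta(t)$, the quantity $t-\log\Delta(t)$ increases by at least $1/2$ at each step. So $t\mapsto t+k(t)$ takes each value at most twice. By \eqref{eq:K2}, all but at most $2\eta T+4\eta CT<T$ of the integers $1\le t\le T$ satisfy
\[
za_t\in\mathcal K_1,\qquad z'a_t\in\mathcal K_1,\qquad za_{t+k(t)}\in Z_\rho.
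\]
Fix such a $t$, and put $y=za_t$, $y'=z'a_t$ and $L=e^{k(t)}$. These two points are $n$-related, so $\mu_y=\mu_{y'}$ by Lemma \ref{lem:same}.

\emph{The drift.}
Since $e^{-1}\le L\Delta(t)\le1$, the polynomials
\[
Q_i(s)=e_iLs-e^tc_iL^2s^2
\]
have coefficients of absolute value at most one, and at least one of them lies in $\mathcal Q$. By (L3) and \eqref{eq:spread}, applied at $ya_{k(t)}$, we have $\max_i|Q_i(s_i/L)|\ge\rho$ on a subset of $\mathcal B_L$ of $\mu_y$-measure at least $\rho\,\mu_y(\mathcal B_L)$. By \eqref{eq:K1} for $y$ and $y'$, this subset contains a point $\bs$ such that $yu(\bs)$ and $y'u(\bs)$ both lie in $\mathcal K$. By (L2), these two points have the same leafwise measure. Their displacement in the $i$th coordinate is
\[
u(-s_i)\,a_{-t}w_ia_t\,u(s_i)=\begin{bmatrix}p_i-e^tc_is_i&e^{-t}b_i+Q_i(s_i/L)\\e^tc_i&p_i'+e^tc_is_i\end{bmatrix}.
\]
As $|e^tc_is_i|\le\Delta(t)^2L\le\eps^{1/4}$, this matrix is $u(v_i)+O(\eps^{1/4})$, where $v_i=Q_i(s_i/L)$ and $\rho\le\max_i|v_i|\le2$.

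Now let $\eps\to0$, keeping $\rho$ and $\mathcal K$ fixed. Along a subsequence we obtain points $y_0$ and $y_0u(\bv)$ of $\mathcal K$ with $\bv\ne0$. By continuity, their leafwise measures are equal. By (L2), we have $\bv\in H_{y_0}$, which contradicts $\mathcal K\subset Z_*$.
\end{proof}

\begin{corollary}\label{cor:line}
For almost every $z$, the identity component $H_z^0$ is a nonzero subspace of $\R^r$, and $\mu_z$ is invariant under translation by $H_z^0$.
\end{corollary}
\begin{proof}
By (L3), we have $H_{za_1}=e^{-1}H_z$. The infimum of the lengths of the nonzero vectors of $H_z$ is finite, and it scales by $e^{-1}$. It therefore vanishes, so $H_z$ is not discrete. Translation by $\bv\in H_z^0$ multiplies $\mu_z$ by $\exp(f_z(\bv))$ for a linear form $f_z$ on $H_z^0$. Since $\|f_{za_1}\|=e\|f_z\|$, we have $f_z=0$ almost everywhere.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rigid}}\label{sec:conclusion}
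Choose a unit vector $\bv(z)\in H_z^0$ as a Borel function of the subspace $H_z^0$. By (L2) and (L3), we may regard $\bv$ as a function that is constant on $U$-orbits and $A$-invariant modulo null sets. By Corollary \ref{cor:line} and (L1), the measurable flow
\begin{equation}\label{eq:flow}
z\mapsto z\,u(s\bv(z))\qquad(s\in\R)
\end{equation}
preserves $\mu$.

We argue by induction on $r$. If $r=1$, then $\mu$ is invariant under the horocycle flow, so $\mu=m$. Let $r\ge2$. By induction, the projection of $\mu$ to any proper subset of the coordinates is the uniform measure. Since $m(\mathcal E_P)=0$, Proposition \ref{prop:graph} shows that
\begin{equation}\label{eq:nograph}
\mu\{z:(z_i,z_k)\in\mathcal G_P\text{ for some }i\ne k\}=0.
\end{equation}

Let $\nu$ be a typical ergodic component of $\mu$ for the flow \eqref{eq:flow}. Then \eqref{eq:nograph} holds for $\nu$, and $\bv$ is $\nu$-almost everywhere constant. Put $I=\{i:v_i\ne0\}$. The coordinates outside $I$ are constant almost everywhere. The projection $\nu_I$ of $\nu$ to $X^I$ is ergodic for a unipotent flow. By Ratner's theorem, it is the invariant measure on a closed orbit $(\Gamma g_i)_{i\in I}H$ of a connected group $H<G^I$ containing that flow. Each marginal of $\nu_I$ is invariant under the horocycle flow, and so equals $m$. Hence $H$ maps onto each factor.

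We claim that $H=G^I$. A subalgebra of a product of simple Lie algebras that maps onto every factor and every pair of factors is the whole product. So if the claim fails, the image of $H$ in some pair of factors $i\ne k$ is a proper subgroup of $G\times G$. By Goursat's lemma, this image is $\{(g,b^{-1}gb):g\in G\}$ for some $b\in\PGL_2(\R)$. It contains $(u(v_i),u(v_k))$ with $v_iv_k\ne0$, so $b\in P$. Put $\theta=g_kb^{-1}g_i^{-1}$. The projection of $\nu$ to these two coordinates is a finite invariant measure on the orbit
\[
\{(\Gamma h,\Gamma\theta hb):h\in G\}.
\]
Thus $\Gamma\cap\theta^{-1}\Gamma\theta$ is a lattice. Its preimage in $\SL_2(\R)$ spans $B$ over $\Q$, so $\theta$ normalizes $B$, and $\theta\in\Lambda$ by the Skolem--Noether theorem. The orbit therefore lies in $\mathcal G_P$. This contradicts \eqref{eq:nograph} and proves the claim.

Finally, for each nonempty $I$, let $\mu^I$ be the restriction of $\mu$ to the set where $\bv(z)$ has support $I$. It is $A$-invariant. By the claim, $\mu^I=m^{\otimes I}\otimes\nu'$ for some finite measure $\nu'$ on the remaining factors. The measure $\nu'$ is $A$-invariant, and by induction it is bounded by the uniform measure. The geodesic flow is mixing, so the uniform measure on any power of $X$ is ergodic for $A$. Hence $\nu'$ is a multiple of it. Summing over $I$ gives $\mu=m^{\otimes r}$. \qed

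\appendix

\section{Microlocal lifts of varying level}\label{sec:lift}
We prove Lemma \ref{lem:lift}. The construction is that of Zelditch \cite{Zel} and Wolpert \cite{Wo}, in the form used in \cite{Li01}. We include the computation to show that its error terms do not depend on $q$.

Write $\lambda_F=\frac14+\tau^2$ with $\tau\to\infty$, and put $s=\frac12+i\tau$. Let $\partial^\pm$ be the raising and lowering operators, given by right differentiation along $\frac12\left(\begin{smallmatrix}1&\pm i\\\pm i&-1\end{smallmatrix}\right)$. The adjoint of $\partial^+$ is $-\partial^-$, and $\partial=\partial^++\partial^-$ is differentiation along $A$. The representation generated by $F$ in $L^2(X_q)$ has an orthonormal basis of smooth vectors $F_n$ of weight $2n$, for $n\in\mathbb Z$, with
\[
F_0=F,\qquad\partial^\pm F_n=(s\pm n)F_{n\pm1}.
\]
Put $J=\lfloor\tau^{1/2}\rfloor$ and $\Psi=(2J+1)^{-1/2}\sum_{|n|\le J}F_n$. The Hecke operators commute with $\partial^\pm$, so $\Psi$ satisfies \eqref{eq:Psi}.

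Fix $\Phi\in C^\infty(X^r)$ of weight $2k$ under the diagonal action of $K$, and put $\phi=\Phi\circ\iota$. The map $\iota$ is $G$-equivariant, so $\phi$ and $\partial^\pm\phi$ are bounded independently of $q$. Implied constants below depend only on $\Phi$. Put $c_n=\langle\phi F_n,F_{n+k}\rangle$. Integration by parts gives
\begin{align}
\langle(\partial^+\phi)F_n,F_{n+k+1}\rangle&=(s+n+k)c_n-(s+n)c_{n+1},\label{eq:plus}\\
\langle(\partial^-\phi)F_{n+1},F_{n+k}\rangle&=(s-1-n-k)c_{n+1}-(s-1-n)c_n.\label{eq:minus}
\end{align}
The left sides and the numbers $c_n$ are $O(1)$, and $|s+n|\ge\tau$. Hence \eqref{eq:plus} gives $c_{n+1}-c_n=O(1/\tau)$.

If $\Phi$ is pulled back from $Y^r$, then $k=0$, and
\[
\langle\phi\Psi,\Psi\rangle=\frac1{2J+1}\sum_{|n|\le J}c_n=\int\Phi\,d\mu_{F,\bd}+O(J/\tau).
\]
So every weak limit point of $\mu_{F,\bd}$ is the projection of a weak limit point $\mu$ of the measures $\iota_*(|\Psi|^2\,dm)$.

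For general $k$, the sum of \eqref{eq:plus} and \eqref{eq:minus} is $(2n+k+1)(c_n-c_{n+1})$, which is $O(J/\tau)$ for $|n|\le J$. Summing over these $n$, and allowing for $O(1)$ terms at the ends of the range, we find that
\[
\langle(\partial\phi)\Psi,\Psi\rangle=O(J/\tau+1/J).
\]
Thus $\int\partial\Phi\,d\mu=0$. Such functions $\Phi$ span a dense subspace of $C^1(X^r)$, so $\mu$ is $A$-invariant. \qed

\end{document}
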